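\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title{Sharp rates of convergence for conditioned\\ stable trees and forests.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a critical Galton-Watson tree whose offspring distribution satisfies
$\mu(k)=ck^{-1-\alpha}(1+O(1/k))$, $1<\alpha<2$, conditioned to have $n$
vertices. We couple it with the stable tree of mass $n$ so that, without
rescaling, their expected Gromov-Hausdorff distance is $O(\log n)$ if
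$\alpha\le3/2$ and $O(n^{2-3/\alpha})$ if $\alpha>3/2$. The same bounds hold
for forests conditioned on their size and mass. When one explicit coefficient
of $\mu$ vanishes, the bound is $O(\log n)$ for every $\alpha$. For trees,
these orders cannot be improved, except possibly for a single value of this
coefficient at $\alpha=3/2$.
\end{abstract}

\section{Introduction}

This paper determines how far a large conditioned Galton-Watson tree is from
its stable scaling limit, and extends the upper bound to forests.\\

Let $T_n$ be a critical Galton-Watson tree conditioned to have $n$ vertices.
When the offspring variance is finite, its scaling limit is the Brownian tree
of Aldous \cite{Al}. When the offspring distribution is attracted to a stable
law of index $\alpha$, Duquesne \cite{Du} proved that the limit is the stable
tree. Chaumont and Pardo \cite{CP} constructed the stable forest with given
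size and mass, and proved that it is the limit of conditioned Galton-Watson
forests. Other approaches to limits of this kind may be found in
\cite{HM,DWi}, and uniform tail bounds for the height in \cite{Ko}. We know of
no published rate of convergence in the Gromov-Hausdorff distance when
$\alpha<2$.\\

For random walks, the sharp form of the invariance principle is the coupling
of Koml\'os, Major and Tusn\'ady \cite{KMT}. It has been extended to bridges
\cite{DW} and to walks indexed by a given tree \cite{BHJ}. But an
approximation of the coding walk does not pass to the tree. Even for light
tailed offspring distributions, the height process and the normalized coding
walk differ by $n^{1/4}$, which is the square root of the height, see
\cite{MM,ADGM}.\\

Our main result is a strong invariance principle for the trees themselves.
Suppose for simplicity that $\mu(k)=ck^{-1-\alpha}(1+O(1/k))$, and let $\T_n$
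be the corresponding stable tree of mass $n$. Both $T_n$ and $\T_n$ have height
of order $n^{1-1/\alpha}$. We couple them so that
\[
\e\,d_{GH}(T_n,\T_n)=
\begin{cases}O(\log n),&1<\alpha\le3/2,\\ O(n^{2-3/\alpha}),&3/2<\alpha<2.\end{cases}
\]
The same holds for the conditioned forests of \cite{CP}, see Theorem
\ref{main}. The power of $n$ comes from the quadratic term in the expansion of
the generating function of $\mu$ at $1$. If this term vanishes, as it does for
$s+(1-s)^\alpha/\alpha$, the error is $O(\log n)$ for every $\alpha\in(1,2)$.
Theorem \ref{sharp} shows that in each case $O$ cannot be replaced by $o$,
with one possible exception at $\alpha=3/2$.\\

The proof does not use the coding processes. We first couple unconditioned
trees by decomposing them along their highest branch. This decomposition is
due to Geiger and Kersting \cite{GK} in the discrete case and to Abraham and
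Delmas \cite{AD} in the continuous case. The subtrees attached to one vertex
are revealed by decreasing height, and a time change matches them with the
subtrees attached to a piece of stable branch of length about one. The errors
on their heights obey deterministic bounds. As in \cite{Du,CP}, the
conditioning is then handled by absolute continuity. Here we remove one
subtree of macroscopic size, so that the rest of the tree has a regular density
with respect to an unconditioned object, and we treat the removed subtree by
induction.\\

Sections \ref{disc} and \ref{cont} describe the discrete and the stable
decompositions. The unconditioned coupling is built in Section \ref{coupl}.
The main results are stated and proved in Section \ref{inv}.

\section{Discrete trees and their types}\label{disc}

Throughout, $\alpha\in(1,2)$, $a=\alpha-1$, and $\mu$ is a probability measure
on $\mathbb{Z}_+$ with mean $1$ and generating function $f$. We assume that for
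some $c_0>0$ and $\beta\in(0,1]$, $\beta\ne2-\alpha$,
\[
\mbox{(H)}\qquad\mu(k)=\frac{c_0}{\Gamma(-\alpha)}\,k^{-1-\alpha}
\big(1+O(k^{-\beta})\big),\qquad k\to\infty .
\]
We write $A\lesssim B$ for $A\le CB$. The positive constants $c,C$ may change
from line to line. They depend on $\mu$ and on the exponents under
consideration.

Put $\psi(u)=f(1-u)-1+u$ and $\psi_0(u)=c_0u^\alpha$. The numbers
$\mu_0(k)=c_0(-1)^k\binom\alpha k$, $k\ge2$, satisfy (H) with $\beta=1$, and
\begin{equation}\label{series}
\psi(u)-\psi_0(u)=\sum_{k\ge2}(\mu(k)-\mu_0(k))\big((1-u)^k-1+ku\big).
\end{equation}
Set $c_2=\sum_{k\ge2}\binom k2(\mu(k)-\mu_0(k))$ if $\beta>2-\alpha$, and
$c_2=0$ otherwise. Our errors are expressed in terms of
\[
\kappa=\begin{cases}\min(a,2-\alpha),&c_2\ne0,\\ \min(a,\beta),&c_2=0,\end{cases}
\qquad\qquad\varpi(u)=1+\int_u^1x^{\kappa-\alpha}\,dx .
\]
Let $p_t$ be the density of the stable law with Laplace transform
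$e^{t\psi_0(u)}$, and set $q(t)=p_t(0)/t$ and $q_k(t)=kp_t(-k)/t$. Note that
$q(t)$ is proportional to $t^{-1-1/\alpha}$. We denote by $T$ a Galton-Watson
tree with offspring distribution $\mu$ and edges of length one, by $|T|$ its
number of vertices, or mass, and by $\hgt(T)$ its height.

\begin{lemma}\label{gen}
\begin{itemize}
\item[$(1)$] For complex $u$ with $|1-u|\le1$,
$\psi(u)=\psi_0(u)+c_2u^2+O(|u|^{\alpha+\beta})$. For $u\in(0,1/2]$ this
expansion may be differentiated twice.
\item[$(2)$] Uniformly in $j\ge2$ and $u\in(0,1/2]$,
$f^{(j)}(1-u)=|\psi_0^{(j)}(u)|\,\big(1+O((u/j)^\kappa)\big)$.
\item[$(3)$] $\p(|T|=n)=q(n)(1+O(n^{-\kappa/\alpha}))$. If $kn^{-1/\alpha}$ is
bounded, then $k$ independent copies of $T$ have total mass $n$ with
probability $q_k(n)(1+O(n^{-\kappa/\alpha}))$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients in (\ref{series}) are $O(k^{-1-\alpha-\beta})$. Subtract
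$\binom k2u^2$ from the last factor if $\beta>2-\alpha$, and split the sum at
$k=1/|u|$. Doing the same with the differentiated series gives (1), and hence
(2) for $j=2$.

For $j\ge3$, the ratio $f^{(j)}(1-u)/|\psi_0^{(j)}(u)|$ equals
$\e[\mu(K)/\mu_0(K)]$, where $K-j$ is negative binomial: it is Poisson with
mean $G(1-u)/u$, and $G$ is a Gamma variable of shape $j-\alpha>1$. Since
$\kappa\le\beta$ and $\kappa<1$, the ratio differs from $1$ by
$O(\e K^{-\kappa})=O(u^\kappa\e G^{-\kappa})=O((u/j)^\kappa)$.

The probability in (3) is $\frac kn\p(S_n=-k)$, where $S$ is the coding walk,
see \cite{Pi}. By (1), the characteristic function of $S_1$ is
\[
1+e^{-i\theta}\psi(1-e^{i\theta})
=\exp\big(c_0(-i\theta)^\alpha+O(|\theta|^{\alpha+\kappa})\big)
\]
near $0$. The walk is aperiodic by (H). Fourier inversion gives
$\p(S_n=-k)=p_n(-k)+O(n^{-(1+\kappa)/\alpha})$, and $p_1$ is smooth and
positive.
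\end{proof}

We now replace the height by a continuous variable. Let
$g(u)=1-f(1-u)=u-\psi(u)$. Give the leaves of $T$ independent \emph{types},
uniform on $(g(1),1)$. Give any other vertex the type $g(w)$, where $w$ is the
smallest type of its children. The type $U$ of $T$ is that of its root. We have
$\p(U>u)=1-u$ for $u\ge g(1)$, and $\p(U>g(u))=f(\p(U>u))$. Hence $U$ is
uniform on $(0,1)$. Small types correspond to high trees.

A \emph{discrete bush of level} $w\in[0,1)$ is a vertex to which a random
number of trees are attached by edges. This number equals $k$ with probability
\[
(k+1)\mu(k+1)(1-w)^k/f'(1-w),
\]
and the trees are independent copies of $T$ conditioned on $U>w$. The mass of
the bush includes the vertex. Given $U=u$, the path obtained by always
following the child of smallest type is called the \emph{branch} of $T$. Its
vertices have deterministic types $u=w_0<w_1<\cdots$, with $g(w_l)=w_{l-1}$.
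They carry independent bushes of levels $w_1,w_2,\dots$ As $w_l-w_{l-1}$ is of
order $w_l^\alpha$, for every real $p$,
\begin{equation}\label{sumint}
\sum_{l\ge1,\;w_l\le s}w_l^{\,p}\lesssim\int_u^sx^{p-\alpha}dx .
\end{equation}
In particular a tree of type $u$ has height $O(u^{-a})$. Set
\[
\m(u)=\e(|T|\mid U=u),\qquad\m_0(u)=\frac{a\,u^{-\alpha}}{c_0(2\alpha-1)} .
\]

\begin{lemma}\label{mass}
\begin{itemize}
\item[$(1)$] Given $U=u$, each positive or negative moment of $u^\alpha|T|$ is
bounded uniformly in $u$. The same holds for $t^\alpha$ times the mass of a
bush whose smallest type is $t\le1/2$. The positive moments are also bounded if
the bush is conditioned to have no type below $t$.
\item[$(2)$] $\m(u)-\m_0(u)=O(u^{\kappa-\alpha})$ and
$\int_u^1(\m-\m_0)=O(u^{\kappa-a})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta_\lambda(w)=\e(e^{-\lambda|T|};U>w)$. Then
$\zeta_\lambda(g(w))=e^{-\lambda}f(\zeta_\lambda(w))$ and
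\[
\e(e^{-\lambda|T|}\mid U=u)=e^{-\lambda}\prod_{l\ge1}
e^{-\lambda}\frac{f'(\zeta_\lambda(w_l))}{f'(1-w_l)} .
\]
If $Cu^\alpha\le\lambda\le1$, then $\zeta_\lambda\le1-c\lambda^{1/\alpha}$.
Keeping the factors with $w_l\le2u$, we bound the product by
$\exp(-c(\lambda u^{-\alpha})^{a/\alpha})$. As $|T|\ge1$, this bounds the
negative moments.

Now let $\lambda=-\varepsilon u^\alpha$ with $\varepsilon$ small. Since $f$ is
$1$-Lipschitz on $[0,1]$, induction on the height gives
$\zeta_\lambda(w)\le1-w+C|\lambda|w^{-a}\le1-w/2$ for $w\ge u$. The factors
with $w_l>1/2$ are bounded, and so is their number. The others are at most
$1+C|\lambda|/w_l$. By (\ref{sumint}) the product is bounded. For bushes, the
further factors $f''(\zeta_\lambda(t))/f''(1-t)$ and
$f'(\zeta_\lambda(t))/f'(1-t)$ are bounded when
$\lambda=-\varepsilon t^\alpha$. This proves (1).

Put $M(u)=\int_u^1\m$ and $M_0(u)=\int_u^\infty\m_0$. Decomposing at the root,
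\[
M(g(u))=f(1-u)+f'(1-u)M(u),\qquad
\m(g(u))=1+\m(u)+\frac{f''(1-u)}{f'(1-u)}M(u).
\]
By Lemma \ref{gen}, $M_0$ satisfies the first equation up to $O(u^\kappa)$. So
$\delta=|M-M_0|$ satisfies $\delta(g(u))\le(1-cu^a)\delta(u)+Cu^\kappa$. Since
$u^{\kappa-a}\le g(u)^{\kappa-a}$, induction gives
$\delta(u)\lesssim u^{\kappa-a}$. It follows that $\m_0$ satisfies the second
equation up to $O(u^{\kappa-1})$. We sum these errors with (\ref{sumint}).
\end{proof}

\section{Stable trees and forests}\label{cont}

Let $N$ be the excursion measure of the L\'evy tree $\T$ with branching
mechanism $\psi_0$, see \cite{DL,DL2}. Its L\'evy measure is
$\pi(d\Delta)=c_0\Delta^{-1-\alpha}d\Delta/\Gamma(-\alpha)$. The total mass
$|\T|$ has density $q$ under $N$, and $N(\hgt>h)=v(h)=(c_0ah)^{-1/a}$. The
\emph{type} of $\T$ is $V=v(\hgt(\T))$. It is distributed as Lebesgue measure
on $(0,\infty)$. To \emph{dilate} a tree by $s$ is to multiply distances by $s$
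and masses by $s^{\alpha/a}$. This turns the tree conditioned on type $v$ into
the tree conditioned on type $vs^{-1/a}$.

We denote by $\T_t$ the tree conditioned on mass $t$. It is $\T_1$ dilated by
$t^{a/\alpha}$. Following \cite{CP}, the forest $\mathcal F^{k,t}$ of size $k$
and mass $t$ is a Poisson family with intensity $kN$, conditioned on total mass
$t$. Forests, discrete or not, are viewed as trees by identifying their roots.

A \emph{cluster} of weight $\Delta$ and level $v$ is a Poisson family of trees
with intensity $\Delta N(d\T;V>v)$. A \emph{spine} of length $r$ is a segment
of length $r$ on which clusters of level $0$ are grafted at Poisson rate
$\Delta\pi(d\Delta)$. Dilated by $s$, it becomes a spine of length $sr$. We use
two known decompositions.
\begin{itemize}
\item[(B)] (\cite{DL2}, Theorem 4.5.) Mark a point of $\T$ according to the
unnormalized mass measure. Under $N$, the marked tree is a spine marked at its
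end, whose length is distributed as Lebesgue measure.
\item[(W)] (\cite{AD}.) Given its height, $\T$ consists of a segment of that
length, its \emph{branch}, with Poisson clusters grafted on it. At distance $h$
from the top, they have level $v=v(h)$ and rate
$\Delta e^{-\Delta v}\pi(d\Delta)$.
\end{itemize}
In terms of the level, the length element on the branch is $dv/\psi_0(v)$. By
(B),
\[
N(|\T|;\hgt<h)=\int_0^h(1-r/h)^{\alpha/a}dr=\frac{ah}{2\alpha-1},
\]
so a stable tree of type $u$ has mean mass $\m_0(u)$. By (W), the Laplace
transform of this mass is
$\exp(-\int_u^\infty(\psi_0'(w_\lambda)-\psi_0'(v))\,dv/\psi_0(v))$, where
$w_\lambda=N(1-e^{-\lambda|\T|}\ind_{\{V>v\}})$. As a function of $h$, with
$v=v(h)$, $w_\lambda$ solves
\begin{equation}\label{ode}
w'=\lambda-\psi_0(w),\qquad w(0+)=\infty .
\end{equation}
Thus $w_\lambda\ge\psi_0^{-1}(\lambda)$ for $\lambda>0$, and
$w_\lambda\ge v-|\lambda|h$ for small negative $\lambda$. As in Lemma
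\ref{mass}, all positive and negative moments of $u^\alpha|\T|$ given $V=u$ are
finite. By scaling they do not depend on $u$.

A \emph{stable bush of level} $w\in(0,1/2]$ is the part of a branch with levels
in $(g(w),w)$, together with the trees grafted on it. By Lemma \ref{gen} its
length is $1+O(w^\kappa)$. A stable bush of level $0$ is a spine of length one.
Finally, the \emph{single cluster} is a cluster of level $0$ whose weight has
the infinite distribution $\Delta\pi(d\Delta)$.

Suppose that the smallest type in one of these objects is $t\le1$. Then the
other types are dominated by a Poisson process on $(t,\infty)$ with a random
rate $W$. Here $W$ is the sum of a Gamma variable of shape $1-a$ and rate $t$,
and of the atoms of a Poisson measure with intensity
$C\Delta e^{-\Delta t}\pi(d\Delta)$. Hence $tW$ has bounded moments, and Lemma
\ref{mass}(1) also holds for stable bushes. For the single cluster the Poisson
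term is absent, and the moment bounds given the smallest type $t$ hold for all
$t>0$.

We use a variant of the rooted Gromov-Hausdorff distance. Let $\dd(T,T')$ be
the infimum of the $\varepsilon$ for which some correspondence containing the
pair of roots changes distances to the root by at most $\varepsilon$, and all
distances by at most $2\varepsilon$. Then $\dd$ satisfies the triangle
inequality and $d_{GH}\le\dd\le2d_{GH}$. Dilating $T$ by $s$ moves it by at
most $|s-1|\hgt(T)$. Suppose that $T,T'$ are segments, rooted at one end, with
trees $T_i,T_i'$ grafted at heights $r_i,r_i'$, and that the segments have a
correspondence changing heights by at most $\varepsilon_0$. Taking the union of
the correspondences gives
\begin{equation}\label{glue}
\dd(T,T')\le\max\Big(\varepsilon_0,\;\sup_i\big(|r_i-r_i'|+\dd(T_i,T_i')\big)\Big).
\end{equation}
A tree without a partner is paired with a single point.

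\section{Construction of the unconditioned coupling}\label{coupl}

We denote by $t_1<t_2<\cdots$ the types of the trees of a discrete bush, by
$t_1'<t_2'<\cdots$ those of a stable bush, and we put
$j(s)=\mathrm{card}\{i:t_i\le s\}$.

\begin{lemma}\label{types}
Let $u_0>0$ be small enough and $0\le w\le u_0$. The types of the discrete and
stable bushes of level $w$ can be coupled so that $t_1'$ is a function of $t_1$
on $\{t_1\le u_0\}$,
\begin{equation}\label{offset}
\Big|\log\frac{t_i'}{t_i}\Big|\lesssim t_1^\kappa+\int_{t_1}^{t_i}
\Big(\frac s{j(s)}\Big)^\kappa\frac{ds}s\lesssim t_i^\kappa
\qquad\mbox{whenever }t_i\le u_0,
\end{equation}
and all other $t_i'$ exceed $u_0/2$. The constants do not depend on $u_0$. The
same holds for the discrete bush of level $0$ restricted to $\{t_1\le u_0\}$
and the single cluster restricted to $\{\psi_0'(t_1')\le\psi'(u_0)\}$.
\end{lemma}

\begin{proof}
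We regard the type as a time. In the discrete bush, when $j$ trees have
appeared, the next one appears at time $s>w$ at rate
$f^{(j+2)}(1-s)/f^{(j+1)}(1-s)$. By Lemma \ref{gen}, this rate is
$\psi_0''(s)(1+O(s^\kappa))$ for $j=0$, and for $j\ge1$ it is
\begin{equation}\label{rate}
\frac{j-a}s\big(1+O((s/j)^\kappa)\big).
\end{equation}

We claim that (\ref{rate}) also holds in the stable bush, provided that we
condition on the past types only. Let $\delta(s)$ be the length of the part of
the bush with level below $s$. Given $j$ types before time $s$, their partition
according to clusters has probability proportional to
\[
\prod_{b}\delta(t'_{\min b})\,|\psi_0^{(|b|+1)}(s)|,\qquad
|\psi_0^{(n+1)}(s)|=c_0\alpha a\,(1-a)_{n-1}\,s^{a-n},
\]
where $b$ runs over the blocks and $(x)_n=x(x+1)\cdots(x+n-1)$. These are
Gibbs weights of the kind studied in \cite{Pi}. If there are $B$ blocks, the
next tree appears at rate $(j-aB)/s+\delta(s)\psi_0''(s)$.

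To bound $B$, fix $i\ge2$. Map each partition in which $1$ and $i$ are
separated to the partition in which their blocks are merged. If the merged
block has size $n$, the total weight of the preimages, divided by the weight of
the image, is at most
\[
Cs^a\sum_{k=1}^{n-1}\binom{n-2}{k-1}\frac{(1-a)_{k-1}(1-a)_{n-k-1}}{(1-a)_{n-1}}
=Cs^a\frac{(2-2a)_{n-2}}{(1-a)_{n-1}}\lesssim s^an^{-a}.
\]
Summing over $i$, the conditional mean of $B-1$ is $O(s^aj^{1-a})$. Since
$\kappa\le a$, the claim follows.

Now generate both sequences by equating their integrated rates with the same
independent exponential variables. For the first tree, this reads
\[
\psi_0'(t_1)-\psi_0'(w)+O(t_1^{a+\kappa})
=(1+O(w^\kappa))\big(\psi_0'(t_1')-\psi_0'(w)\big)+O(w^{2a}),
\]
where the last term accounts for the times in $(g(w),w)$. Hence
$\log(t_1'/t_1)=O(t_1^\kappa)$. After $t_1$, equality of the integrated rates
defines a continuous time change $s\mapsto s'$ which sends $t_i$ to $t_i'$. By
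(\ref{rate}), $d\log s'/d\log s=1+O((s/j(s))^\kappa)$ as long as $s\le u_0$ and
$s'/s\in[1/2,2]$. Integrating gives (\ref{offset}), and shows that $s'/s$ stays
in $[1/2,2]$ up to time $u_0$. If $t_1>u_0$, the first comparison, made at time
$u_0$, gives $t_1'>u_0/2$.

For the single cluster, $t_1$ and $t_1'$ have densities $\psi''$ and
$\psi_0''$, and we match them by $\psi_0'(t_1')=\psi'(t_1)$. The later stable
rates are exactly $(j-a)/s$, and the same argument applies.
\end{proof}

The trees with $t_i\le u_0$ and their partners are said to be \emph{matched}.
By (W), the types $t'$ of all trees grafted on a stable branch of type $u$
satisfy
\[
\e\sum (t')^{-2}=\int_u^\infty\frac{\psi_0''(v)}{\psi_0(v)}\frac{dv}v
=\frac{\alpha a}2\,u^{-2},
\]
and $\alpha a/2<1$. Suppose that the bushes of levels $w_l\le u_0$ on two
branches of type $u$ are coupled by Lemma \ref{types}. By (\ref{offset}) we can
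fix $u_0$, once and for all, so that for some $\gamma<1$ the matched discrete
types satisfy
\begin{equation}\label{contract}
\e\sum t^{-\theta}\le\gamma\,u^{-\theta},\qquad\theta\ge2 .
\end{equation}
The case $\theta>2$ follows from the case $\theta=2$, since $t>u$.

\begin{lemma}\label{meanmass}
In Lemma \ref{types}, let $Y=1+\sum_i\m(t_i)-\sum_i\m_0(t_i')$. Given
$t_1=t\le u_0$, we have $\|Y\|_2\lesssim t^{\kappa-\alpha}$ and
$\e\sum_it_i^{-\theta}\lesssim t^{-\theta}$ for $\theta>1$. For two bushes,
$\e(Y^2;\mbox{no tree is matched})\lesssim1$.
\end{lemma}

\begin{proof}
Given $t_1=t$, the other discrete types are $K$ independent uniform points of
$(t,1)$, and $\e K^p\lesssim t^{-p}$ for $p>0$ by Lemma \ref{gen}. This gives
the bound on $\sum t_i^{-\theta}$. We split $Y-1$ into three terms.

The first is $\sum_i(\m(t_i)-\m_0(t_i)\ind_{\{t_i\le u_0\}})$. By the two
estimates of Lemma \ref{mass}(2), its second moment is at most a constant times
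\[
t^{2\kappa-2\alpha}+t^{1+2\kappa-2\alpha}\,\e K+t^{2\kappa-2a}\,\e K^2
\lesssim t^{2\kappa-2\alpha}.
\]
The second comes from the unmatched stable trees. Its norm is
$O(1+\|W\|_2)=O(t^{-1})$, and $t^{-1}\le t^{\kappa-\alpha}$.

The third is the sum of $\m_0(t_i)-\m_0(t_i')$ over the matched trees. By
(\ref{offset}), it is at most a constant times
\[
t^\kappa\sum_it_i^{-\alpha}+\int_t^{u_0}I(s)\frac{ds}s,\qquad
I(s)=\Big(\frac s{j(s)}\Big)^\kappa\sum_{t_i>s}t_i^{-\alpha}.
\]
Given $K$ and $j(s)$, the sum in $I(s)$ has second moment
$O(K^2s^{-2a}+Ks^{1-2\alpha})$. So the first term, and $I(s)$ for $s\le2t$,
have norm $O(t^{\kappa-\alpha})$. For $s>2t$, the binomial variable $j(s)-1$
has mean of order $Ks$, so that $\e(j(s)^{-2\kappa}\mid K)\lesssim
(1+Ks)^{-2\kappa}$. Therefore
\[
\|I(s)\|_2^2\lesssim t^{2\kappa-2}s^{-2a}+t^{-1}s^{1+2\kappa-2\alpha}.
\]
Both powers of $s$ are negative, and Minkowski's inequality gives the bound
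$t^{\kappa-\alpha}$. The last assertion follows from the moment bounds for
bushes with no type below $u_0/2$.
\end{proof}

\begin{proposition}\label{uncond}
For every $u\in(0,1)$, the trees $T$ and $\T$ of type $u$ can be coupled so
that
\[
\big\|\,|T|-|\T|\,\big\|_2\lesssim u^{\kappa-\alpha}
\]
and the following holds. If $\kappa<a$, then
$\|\dd(T,\T)\|_p\lesssim u^{\kappa-a}$ for every $p$. If $\kappa=a$, then
$\e\exp(c\,\dd(T,\T))\lesssim u^{-C}$.
\end{proposition}

\begin{proof}
We proceed by induction on the height of $T$, and take independent trees if
$u>g(u_0)$. Otherwise, for each $l\ge1$ with $w_l\le u_0$, couple the types of
the two bushes of level $w_l$ by Lemma \ref{types}, independently. For each
matched pair of types $t,t'$, take an independent coupled pair of trees of type
$t$, and dilate the stable one by $(t/t')^a$ to give it type $t'$. Sample the
unmatched trees and the tops of the two branches independently, given their
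types. These have bounded heights. Finally, sample the grafting points in each
stable bush from their conditional law given the types. Both marginal laws are
correct.

\emph{Distances.} The stable bush of level $w_l$ has length $1+O(w_l^\kappa)$.
By (\ref{sumint}), the heights at which a matched tree of type $t$ and its
partner are attached differ by $O(1+\varpi(u)-\varpi(t))$. By (\ref{offset}),
the dilation costs $O(t^{\kappa-a})$. When we iterate (\ref{glue}), the terms
in $\varpi$ telescope, and
\[
\dd(T,\T)\lesssim\varpi(u)+\sum_{k\ge1}\max_{t\in\mathcal G_k}t^{\kappa-a}.
\]
Here $\mathcal G_k$ is the set of discrete types matched at step $k$ of the
recursion, and $\max\emptyset=0$. By (\ref{contract}),
$\e\sum_{\mathcal G_k}t^{-\theta}\le\gamma^ku^{-\theta}$. If $\kappa<a$ and $p$
is large, the $k$-th maximum thus has $L^p$ norm at most
$\gamma^{k/p}u^{\kappa-a}$. If $\kappa=a$, the sum counts the non-empty sets
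$\mathcal G_k$, and $\p(\mathcal G_k\neq\emptyset)\le\gamma^ku^{-2}$. This
proves both bounds on $\dd$.

\emph{Masses.} The mean of $|T|-|\T|$ is $O(u^{\kappa-\alpha})$ by Lemma
\ref{mass}. Let $\mathcal V(u)$ be its variance, and condition on the types of
all trees grafted on the two branches. The conditional mean is a constant plus
a sum of independent variables $Y$, one for each pair of bushes. As $t_1$ has
density $O(t^{a-1})$ on $(w_l,u_0)$, Lemma \ref{meanmass} and (\ref{sumint})
bound its variance by
$C\sum_lw_l^{a+2\kappa-2\alpha}\lesssim u^{2\kappa-2\alpha}$.

For any $\eta>0$, a matched pair of type $t$ contributes at most
$(1+\eta)\mathcal V(t)+C_\eta t^{2\kappa-2\alpha}$ to the conditional variance,
the second term being due to the dilation. The unmatched trees and the tops
contribute $O(1+\sum_lw_l^{a-1})=O(u^{-1})$ on average. Since
$2\alpha-2\kappa\ge2$, (\ref{contract}) yields
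\[
\mathcal V(u)\le Cu^{2\kappa-2\alpha}+(1+\eta)\,\e\sum_{t\in\mathcal G_1}\mathcal V(t).
\]
Choose $\eta$ with $(1+\eta)\gamma<1$. Then (\ref{contract}) and induction give
$\mathcal V(u)\lesssim u^{2\kappa-2\alpha}$.
\end{proof}

We complete the couplings of Lemma \ref{types} into couplings of bushes, as in
this proof. Let $M,M'$ be the masses of the two bushes, and $\xi,\xi'$ the
sequences of the masses of their trees. Matched trees receive the same index,
and unmatched trees are paired with zero. Let $E$ be the supremum of $\dd$ over
these pairs of trees. We write $|\cdot|_p$ for the $\ell^p$ norm.

\begin{lemma}\label{bush}
There are constants $B,\theta\ge1$ such that, given $t_1=t\le u_0$, for all
$\tau\in(0,1]$,
\[
\|M-M'\|_2+\big\|\,|\xi-\xi'|_2\big\|_2\lesssim t^{\kappa-\alpha},\qquad
\big\|(E-B\varpi(\tau))^+\big\|_2\lesssim\tau^{\kappa-a}(\tau/t)^\theta .
\]
If no tree is matched, then $E\le B$.
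\end{lemma}

\begin{proof}
Given the types, the pairs of trees are independent. A matched pair has
$\|\xi_i-\xi_i'\|_2\lesssim t_i^{\kappa-\alpha}$, and the squared masses of the
unmatched trees have total mean $O(t^{-1})$. So the first bound follows from
Lemma \ref{meanmass}.

After dilation, the distance $E_i$ within a matched pair still satisfies the
bounds of Proposition \ref{uncond} with $u=t_i$. Use $(x-b)^+\le x^p/b^{p-1}$
with $p$ large if $\kappa<a$, and $(x-b)^+\lesssim e^{c(x-b)/2}$ with $B$ large
if $\kappa=a$. This gives the second bound for $E_i$, with $t_i$ in place of
$t$. We square it and sum over $i$. Unmatched trees have bounded height.
\end{proof}

\section{Strong invariance principles}\label{inv}

Let $T_n$ be $T$ conditioned on $|T|=n$, and let $F^{k,n}$ be a forest of $k$
independent copies of $T$ conditioned on total mass $n$. We only consider
values for which these events have positive probability. Put
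$\rho_n=\varpi(n^{-1/\alpha})$, so that
\[
\rho_n\asymp\log n\quad\mbox{if }\kappa=\alpha-1,\qquad\quad
\rho_n\asymp n^{(\alpha-1-\kappa)/\alpha}\quad\mbox{if }\kappa<\alpha-1 .
\]
When $\beta=1$, $\rho_n$ is of order $n^{2-3/\alpha}$ if $\alpha>3/2$ and
$c_2\neq0$, and of order $\log n$ in all other cases.

\begin{theorem}\label{main}
Assume {\rm(H)}.
\begin{itemize}
\item[$(1)$] There are couplings such that
$\e\,d_{GH}(T_n,\T_n)\le C\rho_n$ for all $n$.
\item[$(2)$] Let $s_0>1$. For $s_0^{-1}\le kn^{-1/\alpha}\le s_0$, there are
couplings such that $\e\,d_{GH}(F^{k,n},\mathcal F^{k,n})\le C\rho_n$, where
$C$ depends only on $\mu$ and $s_0$.
\end{itemize}
\end{theorem}

After division by $n^{1-1/\alpha}$, this gives a rate in the Gromov-Hausdorff
convergences of \cite{Du} and of \cite{CP}, Corollary 1. The following
consequence is immediate.

\begin{corollary}
$\e\,\hgt(T_n)=n^{1-1/\alpha}\,\e\,\hgt(\T_1)+O(\rho_n)$, and likewise for the
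diameter.
\end{corollary}

\begin{theorem}\label{sharp}
Assume {\rm(H)} with $c_2\ne0$ or $\beta>\alpha-1$, and exclude the case
$\alpha=3/2$, $c_2=-3c_0^2/4$. Then, for any couplings,
\[
\limsup_{n\to\infty}\,\rho_n^{-1}\,\e\,d_{GH}(T_n,\T_n)>0 .
\]
\end{theorem}

In the proof of Theorem \ref{main} we write $\tau=n^{-1/\alpha}$ and
$L=\tau^{-a}$ for the scales of types and of heights. Fix a smooth probability
density $\chi$ supported in $(1/2,3/4)$. For $y,S\ge0$ and a nonnegative
sequence $x$ with $|x|_1\le S$, put $m=1-y-S$ and
\[
\varphi(m,x)=\frac{m^{2-1/\alpha}}{m^3+|x|_3^3},\qquad
\Phi(y,S,x)=\varphi(m,x)\int_{m\vee|x|_\infty}^{m+S}\chi .
\]
Both are zero if $m\le0$. Note that $\Phi$ vanishes unless $m<3/4$.

A \emph{discrete remainder} is a path of length $\ell\ge0$, with $\ell$
distributed as counting measure, whose $\ell+1$ vertices carry independent
bushes of level $0$. Let $ny$ be the mass of the first $\ell$ bushes, $nS$ the
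mass of the last one, and $nx$ the sequence of the masses of its trees. A
\emph{stable remainder} is a spine of length $r$, with $r$ distributed as
Lebesgue measure, with a single cluster at its end. We define $y',S',x'$ and
$m'$ in the same way.

\begin{lemma}\label{decomp}
For $n\ge2$, $T_n$ is obtained by weighting the discrete remainder with a
density
\[
D=\Phi(y,S,x)\big(1+O(\tau^\kappa m^{-\kappa/\alpha})\big)
\]
and attaching a copy of $T_{nm}$ to its last vertex by an edge. The tree $\T_n$
is obtained by weighting the stable remainder with $D'=\Phi(y',S',x')$ and
grafting a copy of $\T_{nm'}$ at its end.
\end{lemma}

\begin{proof}
Let $\omega$ have density $\chi$. There is a unique vertex of $T_n$ whose
subtree has mass greater than $\omega n$ while those of its children have mass
at most $\omega n$. Choose one of the latter subtrees with probability
proportional to the cube of its mass. A given subtree of mass $nm$ is chosen
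with probability $m^{1+1/\alpha}\Phi(y,S,x)$. Under the law of $T$, summing
over a non-root vertex and removing its subtree produces the discrete
remainder and an independent copy of $T$. Hence
\[
D=m^{1+1/\alpha}\,\Phi(y,S,x)\,\frac{\p(|T|=nm)}{\p(|T|=n)},
\]
and Lemma \ref{gen}(3) applies.

The same rule makes sense in $\T_n$, because along any path from the root the
mass of the subtree decreases only by jumps. Apply the Palm formula to a
cluster of the spine in (B). By (B) again, the part above this cluster is a
tree under $N$ biased by its mass. Dividing by this mass, we see that under
$N$, summing over a subtree issued from a branch point produces the stable
remainder and an independent tree under $N$. Now disintegrate according to the
total mass, and use $q(nm')/q(n)=(m')^{-1-1/\alpha}$. By scaling, the identity
holds for every value of the mass.
\end{proof}

\begin{lemma}\label{lip}
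Let $\Xi=1+\big((S+S')/(x_1\wedge x_1')\big)^3$ and
$J=\Xi\,\ind_{\{y\wedge y'\le1,\;S\wedge S'\le1\}}$. Then
$D+D'\lesssim J(S+S')$, and
\[
|D-D'|+(D\wedge D')\,\big|m^{a/\alpha}-(m')^{a/\alpha}\big|\lesssim R,
\]
where $R=J\big((S+S')(\tau^\kappa+|y-y'|)+|S-S'|+|x-x'|_2\big)$.
\end{lemma}

\begin{proof}
Interpolate linearly between $(y,S,x)$ and $(y',S',x')$, and put
$b=m\vee|x|_\infty$. The function $\Phi$ and its derivatives vanish unless
$m>0$ and $m+S>1/2$. If this happens somewhere on the segment, the indicator in
$J$ equals one. At such a point $b<1/4$ forces $S>1/4$, so that
$b^{-3}\lesssim\Xi$.

The function $m^{-1/\alpha}\varphi$ is $O(b^{-3})$, and so are the derivatives
of $\varphi$ in $m$ and in $|x|_3$. The integral of $\chi$ is $O(S)$ and has
bounded derivatives in $S$ and $|x|_\infty$. Its derivative in $m$ is $O(S)$.
Indeed this derivative is $\chi(m+S)-\chi(m)$ if $m>|x|_\infty$, and otherwise
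$S>1/4$. The lemma follows, using
$|m^{a/\alpha}-(m')^{a/\alpha}|\le(m\wedge m')^{-1/\alpha}|m-m'|$ for the
second term.
\end{proof}

\begin{lemma}\label{rec}
Let $\mathcal W(n)$ be the infimum of $\e(\dd(T_n,\T_n)-B\rho_n)^+$ over all
couplings. For $n$ large,
\[
\mathcal W(n)\le Cn^{(a-\kappa)/\alpha}+\max_{k\le3n/4}\mathcal W(k).
\]
\end{lemma}

\begin{proof}
\emph{Coupling of the remainders.} For $\ell\ge1$, let $r$ be uniform on
$[\ell,\ell+1]$. Couple each of the first $\ell$ discrete bushes with a stable
bush, independently. Put the stable bushes end to end, and dilate the resulting
spine by $r/\ell$. Couple the last bush with the single cluster. This defines a
measure $\Pi$ on pairs of remainders. It leaves out those with $\ell=0$ or
$r<1$, and those whose last bush or cluster has no matched tree.

\emph{One bush.} For one pair of bushes, before the dilation by $r/\ell$, let
$s,s'$ be the masses divided by $n$, and let $t$ be the smallest discrete type.
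Define $x,x'$ and $\Xi$ as for the last bush, index $1$ being that of the
smallest type. If no tree is matched, put $t=u_0$ and $\Xi=1$. Call a variable
$Z\ge0$ \emph{tame} if $\|Z\|_2\lesssim(\tau/t)^\theta$ given $t<u_0$, for some
$\theta>a$, and $\e(Z;t=u_0)\lesssim\tau^a$. By Lemmas \ref{mass} and
\ref{bush}, and since $\alpha-\kappa>a$, the following variables are tame:
\[
\tau/t,\quad(\tau/t)^{3a/2},\quad s+s',\quad
\tau^{-\kappa}(|s-s'|+|x-x'|_2),\quad\tau^{a-\kappa}(E-B\rho_n)^+ .
\]
Given $t<u_0$, the moments of $\Xi$ are bounded. By the negative moments of the
masses, every $L^p$ norm of $e^{-s}+e^{-s'}$ is $O(\min(1,t/\tau)^k)$ for all
$k$. As $t$ has density $O(t^{a-1})$, H\"older's inequality gives, for tame
$Z$,
\begin{equation}\label{one}
\e\big((e^{-s}+e^{-s'})(1+\tau/t)\,\Xi\,Z\big)\lesssim\tau^a=1/L .
\end{equation}

\emph{The spine.} The event $\{\tau\le t\le2\tau\}$ shows that
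$\e e^{-s}\le1-c/L$. By (\ref{one}), for $\eta$ small,
$Q=e^{-s}(1+\eta\tau/t)$ has mean at most $1-c/L$. The same is true of
$Q'=e^{-s'}(1+\eta\tau/t)$. Now let $i$ index the first $\ell$ pairs of bushes,
and put
\[
\Omega=(1+\ell/L)\big(1+\max_i\tau/t_i\big)\ind_{\{y\wedge y'\le1\}}
\lesssim(1+\ell/L)\Big(\prod_iQ_i+\prod_iQ_i'\Big).
\]
By independence and (\ref{one}), for tame $Z$,
\begin{equation}\label{spine}
\e\,\Omega\lesssim e^{-c\ell/L},\qquad
\e\Big(\Omega\sum_iZ_i\Big)\lesssim\frac\ell L\,e^{-c\ell/L}.
\end{equation}
Since $|y-y'|\lesssim\sum_i|s_i-s_i'|+\ell^{-1}\sum_is_i'$, we obtain
$\sum_\ell\e\,\Omega\lesssim L$ and
$\sum_\ell\e(\Omega|y-y'|)\lesssim L\tau^\kappa$. Applying (\ref{one}) to the
last bush, whose smallest type we denote by $t$, we get
\begin{equation}\label{tv}
\int\Omega\,(1+\tau/t)\,R\,d\Pi\lesssim\tau^\kappa .
\end{equation}

\emph{The uncoupled part.} We couple the remainders of $T_n$ and $\T_n$
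according to $(D\wedge D')\Pi$, and we couple what is left of the two laws
arbitrarily. On this second part we bound $\dd$ by the sum of the heights.
Where $R\neq0$, both remainders have height $O(L\Omega(1+\tau/t))$. The
attached trees have mean height $O(L)$, because
$\e\,\hgt(T_k)\lesssim k^{a/\alpha}$ by the tail bounds of \cite{Ko}. By Lemma
\ref{lip} and (\ref{tv}), the contribution of $|D-D'|\Pi$ is therefore
$O(L\tau^\kappa)$.

The remainders left out of $\Pi$ contribute $O(1)$. Indeed, for $\ell=0$ or
$r<1$, the factor $\sum_\ell\e\,\Omega=O(L)$ is replaced by $O(1)$, while the
last bush still gives the factor $1/L$ of (\ref{one}). If the last bush has no
matched tree, this factor $1/L$ is replaced by $O(1/n)$. In the discrete case
this follows from $D\lesssim S+n^3S^4$, since $m\ge1/n$. In the stable case it
follows from $D'\lesssim S'(1+(S'/x_1')^3)$ and
$\int_{u_0/2}^\infty(\tau/t)^\alpha t^{a-1}dt\lesssim1/n$.

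\emph{The coupled part.} Take a coupling of $T_{nm}$ and $\T_{nm}$ which
realizes $\mathcal W(nm)$ up to an error of $1$, and dilate the second tree to
give it mass $nm'$. By Lemma \ref{lip} and (\ref{tv}), the mean cost of this
dilation is $O(L\tau^\kappa)$. Apart from this cost, (\ref{glue}) and
$\rho_{nm}\le\rho_n$ bound $(\dd(T_n,\T_n)-B\rho_n)^+$ by
\[
C+(\dd(T_{nm},\T_{nm})-B\rho_{nm})^++\sum(E-B\rho_n)^+
+\frac C\ell\max_it_i^{-a},
\]
where the sum runs over the $\ell+1$ pairs of bushes and the last term is due
to the dilation of the spine. The second term contributes at most
$1+\max_{k\le3n/4}\mathcal W(k)$. Using $D\wedge D'\lesssim J(S+S')$,
(\ref{one}) and (\ref{spine}), the sum contributes $O(\tau^{\kappa-a})$. The
last term is at most $C+C(L/\ell)^{3/2}\sum_i(\tau/t_i)^{3a/2}$. In the same
way, it contributes
\[
O\Big(1+\frac1L\sum_{\ell\ge1}(L/\ell)^{1/2}e^{-c\ell/L}\Big)=O(1).
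\]
As $1\le L\tau^\kappa=\tau^{\kappa-a}=n^{(a-\kappa)/\alpha}$, the lemma is
proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Iterating Lemma \ref{rec} gives a geometric sum if $\kappa<a$, and a sum of
$O(\log n)$ bounded terms if $\kappa=a$. So $\mathcal W(n)\lesssim\rho_n$,
which proves (1).

For (2), remove one tree of each forest, chosen with probability proportional
to the cube of its mass. Let $nx,nx'$ be the masses of the others, and
$S=|x|_1=1-m$, $S'=|x'|_1=1-m'$. By exchangeability and the Palm formula, these
other trees are $k-1$ independent copies of $T$ and a Poisson family with
intensity $kN$, weighted respectively by
\[
D=\frac{kq(n)}{q_k(n)}\varphi(m,x)\big(1+O(\tau^\kappa m^{-\kappa/\alpha})\big),
\qquad D'=\frac{kq(n)}{q_k(n)}\varphi(m',x').
\]
Here we used Lemma \ref{gen}(3). The prefactor is bounded, and Lemma \ref{lip}
holds with $y=y'=0$.

With independent standard exponential variables $\mathbf e_l$, realize the
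ordered types as
\[
-\log(1-t_i)=\sum_{l\le i}\frac{\mathbf e_l}{k-l}\quad(i<k),\qquad
t_i'=\sum_{l\le i}\frac{\mathbf e_l}k .
\]
Match the trees with $t_i\le u_0$, and couple them by Proposition \ref{uncond}
and dilation. We may assume $u_0\le1/4$. Their number then lies between $1$ and
$k/2$ outside an event of probability $O(e^{-ck})$, which is negligible by the
Cauchy-Schwarz inequality. Outside this event, the unmatched trees have bounded
height, and (\ref{offset}) is replaced by
\[
|\log(t_i'/t_i)|\lesssim t_i+i/k\le\Lambda t_i,\qquad
\Lambda=1+\max_i\frac i{kt_i}.
\]

Condition on $t_1=t$, and let $P$ denote a large power of $t/\tau+\tau/t$.
Doob's inequality for the empirical distribution function gives
$\|\Lambda\|_p\lesssim P$. The dilations thus change distances by
$O(\Lambda)$. They change the masses by a total amount with $L^2$ norm
$O(P\|\sum_it_i^{-a}\|_4)=O(Pk)$, and $k\lesssim\tau^{\kappa-\alpha}$. The other
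terms in the proofs of Lemmas \ref{meanmass} and \ref{bush} are estimated as
before, with $K=k-2$ and $W=k$. We obtain
\[
\|S-S'\|_2+\big\|\,|x-x'|_2\big\|_2\lesssim P\tau^\kappa,\qquad
\|E\|_2\lesssim P\rho_n,\qquad\|\Xi\|_p+\|S+S'\|_p\lesssim P .
\]
Powers of $t/\tau$ are absorbed by the density $O(\tau^{-1}e^{-ct/\tau})$ of
$t$. Powers of $\tau/t$ are absorbed by the indicator in $J$, as in
(\ref{one}). Hence $\e((1+\tau/t)R)\lesssim\tau^\kappa$ and
$\e((D\wedge D')E)\lesssim\rho_n$. As in Lemma \ref{rec}, the uncoupled part
and the dilation of the removed tree cost $O(L\tau^\kappa)=O(\rho_n)$. We
couple the removed trees by (1), and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that the upper limit is zero. Then
$\e|\hgt(T_n)-\hgt(\T_n)|=o(\rho_n)$. We will sum over $n$ and reach a
contradiction for the unconditioned tree. Let $\lambda\downarrow0$, and now put
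$\tau=\lambda^{1/\alpha}$ and $L=\tau^{-a}$. For a fixed $A\ge1$, set
\[
P_\lambda(h)=\e(e^{-\lambda|T|};\hgt(T)\ge h),\qquad
G_\lambda=\int_{AL}^{(A+1)L}P_\lambda(h)\,dh,
\]
and define $P^0_\lambda$, $G^0_\lambda$ likewise under $N$. With the
$1$-Lipschitz function $\Theta(h)=\min((h-AL)^+,L)$,
\[
G_\lambda-G_{2\lambda}=\sum_n\p(|T|=n)(e^{-\lambda n}-e^{-2\lambda n})\,
\e\,\Theta(\hgt(T_n)).
\]
Replacing $T_n$ by $\T_n$ costs $o(\tau\varpi(\tau))$. Next replace $\p(|T|=n)$
by $q(n)$, using $(1-e^{-\lambda n})n^{-\kappa/\alpha}\le\tau^\kappa$. Finally
replace the sum by an integral, which costs $O(\lambda)$. We get
\begin{equation}\label{contra}
\big|(G_\lambda-G^0_\lambda)-(G_{2\lambda}-G^0_{2\lambda})\big|
\le C\tau^\kappa G^0_\lambda+o(\tau\varpi(\tau)),
\end{equation}
where $C$ does not depend on $A$. By scaling, $G_\lambda^0/(\tau L)$ depends on
$A$ only.

Let $\Psi(z)=\int_z^\infty dv/(v^\alpha-1)$ and $w^0=(\lambda/c_0)^{1/\alpha}$.
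By (\ref{ode}), $P^0_\lambda(h)=w^0(z_h^0-1)$, where
$\Psi(z_h^0)=c_0(w^0)^ah$. In the discrete case, let $w=1-\e e^{-\lambda|T|}$,
so that $\psi(w)=\lambda(1+O(\tau))$, and write $P_\lambda(h)=w(z_h-1)$. For
integer $h$,
\[
P_\lambda(h+1)=e^{-\lambda}\big(P_\lambda(h)-\psi(wz_h)+\psi(w)\big).
\]
By Lemma \ref{gen}(1) and Taylor's formula, with $z=z_h$,
\begin{equation}\label{step}
\frac{\Psi(z_{h+1})-\Psi(z_h)}{c_0w^a}=1+\frac{c_2}{c_0}w^{2-\alpha}
\frac{z^2-1}{z^\alpha-1}+\frac{\alpha c_0}2(wz)^a+O\big((wz)^{\kappa+\eta}\big)
\end{equation}
for some $\eta>0$, since our assumptions give $\beta>\kappa$. We sum
(\ref{step}) up to $h\in[AL,(A+1)L]$. In this sum $z$ decreases from $1/w$ to a
value of order one, by steps of about $c_0w^a(z^\alpha-1)$.

\emph{The case $\kappa=a$.} Put $\Gamma=\alpha/2+(c_2/c_0^2)\ind_{\{\alpha=3/2\}}$,
which is not zero. The sum gives
$\Psi(z_h)=c_0w^a(h+\Gamma\log(1/\tau)+O(1))$, and $w=w^0(1+O(\tau^a))$. Hence
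\[
P_\lambda(h)=P^0_\lambda\big(h+\Gamma\log(1/\tau)\big)\big(1+O(\tau^a)\big),
\]
and similarly for $2\lambda$. The left side of (\ref{contra}) is then
equivalent to
\[
|\Gamma|\log(1/\tau)\,N\big(e^{-\lambda|\T|}-e^{-2\lambda|\T|};\,
AL<\hgt\le(A+1)L\big),
\]
which is of order $\tau\log(1/\tau)$. The right side is
$o(\tau\log(1/\tau))$, a contradiction.

\emph{The case $\kappa<a$.} Here $\alpha>3/2$, $c_2\ne0$ and $\kappa=2-\alpha$.
Put $\varepsilon=(c_2/c_0)(w^0)^{2-\alpha}$. Then
$w=w^0(1-\varepsilon/\alpha+o(\varepsilon))$, and the sum gives
\[
\Psi(z_h)-\Psi(z_h^0)=\varepsilon\Big(\int_{z_h^0}^\infty
\frac{v^2-1}{(v^\alpha-1)^2}\,dv-\frac a\alpha\Psi(z_h^0)+o(1)\Big).
\]
As $z\downarrow1$, the integral from $z$ is equivalent to $(2/\alpha)\Psi(z)$,
and $(z-1)\Psi'(z)\to-1/\alpha$. Since $a\neq2$, it follows that
\[
P_\lambda(h)=P_\lambda^0(h)\big(1-\varepsilon\mathcal K(h/L)+o(\varepsilon)\big),
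\]
where $\mathcal K$ does not depend on $\lambda$ and $\mathcal K(A)/A$ has a
positive finite limit as $A\to\infty$. The same holds for $2\lambda$, but
$G^0_{2\lambda}/G^0_\lambda$ tends to $0$ exponentially fast in $A$. So for $A$
large and then $\lambda$ small, the left side of (\ref{contra}) is at least
$cA\tau^\kappa G_\lambda^0$, while the right side is
$(C+o(1))\tau^\kappa G_\lambda^0$. This is again a contradiction.
\end{proof}

\noindent{\bf Remarks}: The two correction terms in (\ref{step}) explain the
transition. The first comes from the offspring distribution. The second comes
from the discreteness of generations, and is present for every $\mu$. They have
the same order exactly when $\alpha=3/2$. Our bounds concern the trees as
metric spaces. We do not obtain rates for their mass measures or their coding
processes, and the lower bound is proved only along a subsequence.

\end{document}
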